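\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{corollary}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tw]{Definition}
\newtheorem{remark}[tw]{Remark}
\numberwithin{equation}{section}
\newcommand{\cpt}{\hookrightarrow\hookrightarrow}
\newcommand{\Puc}{\mathcal{P}_b^{\mathrm{uc}}}

\begin{document}

\title[A short proof of the Berestycki-Lions theorem]
{A short proof of the Berestycki-Lions theorem for variable exponent
Sobolev spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dymek's compact embedding theorem
for variable exponent Haj{\l}asz-Sobolev functions invariant under a family
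of isometries. It consists of one pointwise inequality and a counting
argument. The proof needs neither geometric doubling nor an upper bound for
the measure of balls, and it allows exponents which are not invariant and
only uniformly continuous. The versions for Besov and Triebel-Lizorkin
spaces and the Rellich-Kondrachov theorem follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Variational methods for nonlinear equations usually depend on the
compactness of a Sobolev embedding. On a bounded regular domain this is
provided by the Rellich-Kondrachov theorem. On $\mathbb R^n$ translations
destroy compactness, but symmetry can restore it. By the work of Strauss
\cite{Strauss}, Berestycki and Lions \cite{BL, Lions}, for $1\leq p<n$ the
radial functions in $W^{1,p}(\mathbb R^n)$ embed compactly into
$L^q(\mathbb R^n)$ whenever $p<q<np/(n-p)$.

Theorems of this kind were later obtained on Riemannian manifolds
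\cite{HV}, and for variable exponents \cite{FZZ, GGP}. G\'orka \cite{Gorka}
proved one for reflexive Haj{\l}asz-Sobolev spaces $M^{1,p}$ on Ahlfors
regular metric measure spaces. Answering a question from that article,
Dymek \cite[Theorem 3.9]{Dymek} established it for the spaces
$M^{s(\cdot),p(\cdot)}$ on geometrically doubling, lower Ahlfors regular
spaces whose unit balls have bounded measure. His proof imports the local
Sobolev inequality with critical variable exponent and a covering lemma
from \cite{ADGK}, together with compactness criteria in $L^0$ and
$L^{p(\cdot)}$ from \cite{AGS, BG}. It combines them with an
equi-integrability estimate, cut-off operators, a Lions-type lemma obtained
by interpolation on small balls, and a diagonal argument.

Our aim is to prove Dymek's theorem directly from the definitions, without
any of these tools. Let $f$ be the maximum of $|u|$ and a Haj{\l}asz
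gradient of $u$. A short induction shows that $|u|^q\leq\varepsilon f^p$
outside a set of the form $A=\{|u|>\delta,\ f\leq L\}$, so only the measure
of $A$ matters. The set $A$ is covered by a bounded number of balls. If $u$
is half the difference of two suitable terms of a bounded sequence, these
balls lie far away, and then symmetry forces each of them to contain very
little of $A$. Several hypotheses of \cite{Dymek} turn out to be
superfluous; see Remark \ref{comparison}.

The argument builds on earlier ideas. The induction step, a passage to a
nearby point where the gradient is smaller, comes from Haj{\l}asz's proof
of the Sobolev embedding \cite[Theorem 6]{Hajlasz}; see also
\cite{ADH, ADGK, AGH}. Equicontinuity on sublevel sets of the gradient is
what gives compactness in measure in \cite{AGS, Dymek}. Counting disjoint
balls along an orbit is the usual way to exploit symmetry, as in
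\cite[Theorem 1.24]{Willem} and \cite{Dymek, Gorka}, and our covering of
$A$ takes the place of the vanishing lemma of Lions \cite{Lions2}. On
compact spaces, compact embeddings without log-H\"older continuity were
obtained in \cite{GG}. What we add is the reduction to the single set $A$,
which makes localization of the Sobolev inequality unnecessary.

Section 2 contains the definitions. In Section 3 we prove the
Berestycki-Lions theorem, and then deduce its Besov and Triebel-Lizorkin
versions and the Rellich-Kondrachov theorem.

\section{Preliminaries}

\subsection{Metric measure spaces}
A \texttt{metric measure space} $(X,d,\mu)$ is a metric space with a Borel
measure for which every open ball $B(x,r)$ has positive and finite measure.
Given $Q:X\to(0,\infty)$, we call $\mu$ \texttt{lower Ahlfors
$Q(\cdot)$-regular} if for some $b>0$
\begin{equation}\label{lower}
\mu(B(x,\tau))\geq b\,\tau^{Q(x)}
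\qquad\text{for all } x\in X,\ \tau\in(0,1].
\end{equation}

\subsection{Measure-preserving isometries}
Let $\mathrm{Iso}_\mu(X,d)$ denote the group of isometries $h$ of $X$ such
that $\mu(h^{-1}(E))=\mu(E)$ for all Borel sets $E$. For a subset
$H\subseteq\mathrm{Iso}_\mu(X,d)$, we write $M_H(x,r)$ for the supremum of
the number of pairwise disjoint balls of the form $B(h(x),r)$ with $h\in H$.

\subsection{Variable exponent Lebesgue spaces}
The essential infimum and supremum of a function $p$ are denoted by $p^-$
and $p^+$, and $p\ll q$ means that $(q-p)^->0$. The class $\mathcal P(X)$
consists of the measurable $p:X\to(0,\infty]$ with $p^->0$. Those with
$p^+<\infty$ form $\mathcal P_b(X)$, and the uniformly continuous members of
$\mathcal P_b(X)$ form $\Puc(X)$. As balls have positive measure, essential
bounds for continuous functions hold at every point. In particular,
$\Puc(X)$ contains the class $\mathcal P_b^{\log}(X)$ used in \cite{Dymek},
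which consists of the $p\in\mathcal P_b(X)$ satisfying
$|1/p(x)-1/p(y)|\leq C/\log(e+1/d(x,y))$ for some $C$.

For $p\in\mathcal P_b(X)$ put
\[
\rho_{p(\cdot)}(u):=\int_X|u(x)|^{p(x)}\,d\mu(x),\qquad
\|u\|_{L^{p(\cdot)}}:=\inf\{\lambda>0:\rho_{p(\cdot)}(u/\lambda)\leq1\}.
\]
The space $L^{p(\cdot)}(X,\mu)$ consists of the measurable $u$ with
$\rho_{p(\cdot)}(u)<\infty$. The quasi-norm of $u$ lies between
$\rho_{p(\cdot)}(u)^{1/p^-}$ and $\rho_{p(\cdot)}(u)^{1/p^+}$, so
boundedness and convergence can be tested with $\rho_{p(\cdot)}$. The
topology is given by the complete metric
$\rho_{p(\cdot)}(u-v)^{1/\max\{1,p^+\}}$. Hence a subset is totally
bounded, and thus relatively compact, if every sequence $\{u_n\}$ in it
satisfies $\inf_{n\neq m}\rho_{p(\cdot)}(u_n-u_m)=0$.

\subsection{Variable exponent Sobolev, Triebel-Lizorkin and Besov spaces}
Let $s,p\in\mathcal P_b(X)$. A measurable function $g\geq0$ is a
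\texttt{scalar $s(\cdot)$-gradient} of $u$ if
\begin{equation}\label{gradient}
|u(x)-u(y)|\leq d(x,y)^{s(x)}g(x)+d(x,y)^{s(y)}g(y)
\end{equation}
for all $x,y$ outside a null set. The \texttt{Haj{\l}asz-Sobolev space}
$M^{s(\cdot),p(\cdot)}(X,d,\mu)$ is defined by the finiteness of the
quasi-norm $\|u\|_{L^{p(\cdot)}}+\inf_g\|g\|_{L^{p(\cdot)}}$, where $g$
runs over these gradients.

A sequence $\{g_k\}_{k\in\mathbb Z}$ of non-negative measurable functions
is a \texttt{vector $s(\cdot)$-gradient} of $u$ if, outside a null set,
\eqref{gradient} holds with $g=g_k$ whenever $2^{-k-1}\leq d(x,y)<2^{-k}$.
For $w\in\mathcal P(X)$, the \texttt{Triebel-Lizorkin space}
$M^{s(\cdot)}_{p(\cdot),w(\cdot)}$ and the \texttt{Besov space}
$N^{s(\cdot)}_{p(\cdot),w(\cdot)}$ are defined in the same way using vector
gradients, with $\|g\|_{L^{p(\cdot)}}$ replaced, respectively, by
\begin{gather}
\big\|\,\|\{g_k(\cdot)\}\|_{\ell^{w(\cdot)}}\big\|_{L^{p(\cdot)}},
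\label{normM}\\
\inf\Big\{\nu>0:\ \sum_{k\in\mathbb Z}\inf\big\{\lambda>0:
\rho_{p(\cdot)}\big(\nu^{-1}\lambda^{-1/w(\cdot)}g_k\big)\leq1\big\}
\leq1\Big\},\label{normN}
\end{gather}
where $1/\infty=0$. The subspaces of functions such that $u\circ h=u$
almost everywhere for each $h\in H$ are denoted by
$M^{s(\cdot),p(\cdot)}_H$, $M^{s(\cdot),H}_{p(\cdot),w(\cdot)}$ and
$N^{s(\cdot),H}_{p(\cdot),w(\cdot)}$.

\section{Main Results}

\subsection{Berestycki-Lions type theorem}

\begin{tw}\label{main}
Let $(X,d,\mu)$ be a metric measure space, let $p,s,Q\in\Puc(X)$, and let
$\mu$ be lower Ahlfors $Q(\cdot)$-regular. Assume that
$H\subseteq\mathrm{Iso}_\mu(X,d)$ satisfies, for some $x_0\in X$ and $r>0$,
\begin{equation}\label{orbits}
\lim_{R\to\infty}\ \inf_{x\in X\setminus B(x_0,R)}M_H(x,r)=\infty,
\end{equation}
where $\inf\emptyset=\infty$. Then the compact embedding
\[
M^{s(\cdot),p(\cdot)}_H(X,d,\mu)\cpt L^{q(\cdot)}(X,\mu)
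\]
holds for every $q\in\mathcal P_b(X)$ such that
\begin{equation}\label{range}
p\ll q\qquad\text{and}\qquad\frac1p-\frac sQ\ll\frac1q.
\end{equation}
\end{tw}

\begin{remark}\label{comparison}
If $sp\ll Q$, then $\gamma:=Qp/(Q-sp)$ belongs to $\mathcal P_b(X)$ and
\eqref{range} says exactly that $p\ll q\ll\gamma$. Thus Theorem \ref{main}
contains \cite[Theorem 3.9]{Dymek}. That result assumes in addition that
$X$ is geometrically doubling, $\sup_x\mu(B(x,1))<\infty$,
$p,s,Q\in\mathcal P_b^{\log}(X)$, $p$ is $H$-invariant, $s^+\leq1$ and
$sp\ll Q$.
\end{remark}

The proof uses one definition and two lemmas, all under the hypotheses of
Theorem \ref{main}. Replacing $\mu$ by $\mu/b$ affects neither bounded sets
nor convergent sequences, so we assume that $b=1$ in \eqref{lower}.

\begin{defi}
A pair of measurable functions $u:X\to\mathbb R$ and $f:X\to[0,\infty]$ is
\texttt{admissible} if $|u|\leq f$ everywhere, $\rho_{p(\cdot)}(f)\leq1$,
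and \eqref{gradient} holds with $g=f$ for all $x\neq y$.
\end{defi}

For an admissible pair, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mu(\{|u|>\lambda\})\leq\mu(\{f>\lambda\})\leq\lambda^{-p^+}
\qquad\text{for }\lambda\in(0,1).
\end{equation}

\begin{lem}\label{packing}
Let $A\subseteq X$ and $\tau\in(0,1]$. If a set $U$ of finite measure
contains $B(x,\tau)$ for every $x\in A$, then $A$ is covered by at most
$\mu(U)\tau^{-Q^+}$ balls $B(x,2\tau)$ with $x\in A$.
\end{lem}

\begin{proof}
Points of $A$ at mutual distances at least $2\tau$ are the centers of
disjoint balls of radius $\tau$ in $U$, each of measure at least
$\tau^{Q^+}$. So there are at most $\mu(U)\tau^{-Q^+}$ such points, and a
maximal family of them gives the covering.
\end{proof}

\begin{lem}\label{pointwise}
For every $\varepsilon>0$ there is $L\geq1$ such that every admissible pair
$(u,f)$ satisfies $|u|^q\leq\varepsilon f^p$ almost everywhere on $\{f>L\}$.
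\end{lem}

\begin{proof}
Let $\alpha:=\max\{1/p-s/Q,\,0\}+\eta$, with $\eta>0$ so small that
$\alpha\ll1/q$. Then $\kappa:=(\alpha q)^+<1$. Take $\theta\in(0,1)$ so
close to $1$ that $1/p-\theta s/Q\ll\alpha$. Since also
$\theta\alpha\ll\alpha$, uniform continuity yields $\omega\in(0,1)$ such
that
\begin{equation}\label{gap}
\max\Big\{\theta\alpha(z),\ \frac1{p(z)}-\frac{\theta s(z)}{Q(x)}\Big\}
\leq\alpha(x)-\omega\qquad\text{whenever } d(x,z)<\omega.
\end{equation}
Choose $T\in\mathbb N$ such that every $t>T$ satisfies
$t^{-\theta/Q^+}\leq\omega$, $t^\theta\leq t-1$ and $t^\omega\geq3$. Put
$C:=T^{1/p^-}$ and $F:=f^p$. We show by induction on the integer $k\geq T$
that
\begin{equation}\label{induction}
|u|\leq C+F^{\alpha}\qquad\text{on }\{F\leq k\}.
\end{equation}

For $k=T$ this follows from $|u|\leq F^{1/p}\leq C$. Assume
\eqref{induction} for some $k\geq T$, and let $x$ be a point with
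$t:=F(x)\in(k,k+1]$. The ball $B(x,t^{-\theta/Q(x)})$ has radius at most
$\omega$ and, by \eqref{lower}, measure at least $t^{-\theta}$. As
$\int_XF\,d\mu\leq1$, it contains a point $y$ with
$F(y)\leq t^\theta\leq k$. We apply \eqref{induction} at $y$, and
\eqref{gradient} with the bound $f(z)\leq t^{1/p(z)}$ for $z\in\{x,y\}$.
In view of \eqref{gap}, this gives
\begin{align*}
|u(x)|\leq|u(y)|+|u(x)-u(y)|
&\leq C+t^{\theta\alpha(y)}
+\sum_{z\in\{x,y\}}t^{\frac1{p(z)}-\frac{\theta s(z)}{Q(x)}}\\
&\leq C+3t^{\alpha(x)-\omega}\leq C+t^{\alpha(x)},
\end{align*}
and the induction is finished.

On $\{L<f<\infty\}$ we have $F\geq L^{p^-}\geq1$, so \eqref{induction}
implies that almost everywhere on this set
\[
|u|^q\leq(2C)^{q^+}F^{\kappa}\leq(2C)^{q^+}L^{-(1-\kappa)p^-}F.
\]
The constants $C$ and $\kappa$ do not depend on $(u,f)$, so it remains to
take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
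Fix $\varepsilon>0$. Take $L$ from Lemma \ref{pointwise} and
$\delta\in(0,1)$ with $\delta^{(q-p)^-}\leq\varepsilon$. If $(u,f)$ is
admissible, then $|u|^q\leq\varepsilon f^p$ almost everywhere both on
$\{f>L\}$ and on $\{|u|\leq\delta\}$. Therefore
\begin{equation}\label{reduction}
\rho_{q(\cdot)}(u)\leq\varepsilon+L^{q^+}\mu(A),
\qquad\text{where } A:=\{|u|>\delta\}\cap\{f\leq L\}.
\end{equation}
In particular, $u\in L^{q(\cdot)}(X,\mu)$ by \eqref{cheb}.

Let $\{u_n\}$ be a bounded sequence in $M^{s(\cdot),p(\cdot)}_H(X,d,\mu)$.
After multiplying it by a positive constant, we find scalar
$s(\cdot)$-gradients $g_n$ of $u_n$ with
$\rho_{p(\cdot)}(u_n)+\rho_{p(\cdot)}(g_n)\leq1/2$. Put
$f_n:=\max\{|u_n|,g_n\}$, and redefine $u_n:=0$, $f_n:=\infty$ on a null
set outside which $u_n$ is finite and \eqref{gradient} holds. Then the
pairs $(u_n,f_n)$ are admissible, and so are the pairs
\begin{equation}\label{pair}
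u:=\frac{u_n-u_m}{2},\qquad f:=\max\{f_n,f_m\}.
\end{equation}
We have to show that $\inf_{n\neq m}\rho_{q(\cdot)}(u_n-u_m)=0$. Since
$\varepsilon$ is arbitrary, by \eqref{reduction} it is enough to make
$\mu(A)$ arbitrarily small for the pair \eqref{pair} by a choice of
$n\neq m$.

Fix $\tau\in(0,1)$ with $2\tau\leq r$ and $L\tau^{s^-}\leq\delta/4$. Given
$K\in\mathbb N$, use \eqref{orbits} to find $R$ such that $M_H(x,r)\geq K$
for all $x\notin B(x_0,R)$.

\smallskip
\emph{Step 1. There are $n\neq m$ for which $A\cap B(x_0,R)=\emptyset$.}
By Lemma \ref{packing} with $U=B(x_0,R+1)$, the ball $B(x_0,R)$ is covered
by finitely many balls $B_1,\dots,B_l$ of radius $\tau/2$. On
$B_j\cap\{f_n\leq L\}$ the function $u_n$ is bounded by $L$ and, by
\eqref{gradient}, oscillates by at most $2L\tau^{s^-}\leq\delta/2$. So
$|u_n-c_{n,j}|\leq\delta/2$ on this set for some $c_{n,j}\in[-L,L]$. As the
cube $[-L,L]^l$ is compact, there are $n\neq m$ with
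$|c_{n,j}-c_{m,j}|\leq\delta$ for all $j$. Then $|u_n-u_m|\leq2\delta$ on
$B(x_0,R)\cap\{f\leq L\}$, as required. We keep these $n$ and $m$.

\smallskip
\emph{Step 2. The set $A$ is covered by at most
$N:=(4/\delta)^{p^+}\tau^{-Q^+}$ balls $B(x,r)$ with $x\in A$.}
If $x\in A$ and $y\in B(x,\tau)$, then
\[
\delta<|u(x)|\leq|u(y)|+\tau^{s^-}\big(L+f(y)\big)\leq2f(y)+\delta/4.
\]
Hence $B(x,\tau)\subseteq U:=\{f>\delta/4\}$, and the claim follows from
Lemma \ref{packing} and \eqref{cheb}.

\smallskip
\emph{Step 3. If $x\in A$, then $\mu(A\cap B(x,r))\leq\delta^{-p^+}/K$.}
Let $E:=\{|u|>\delta\}\supseteq A$. Each $h\in H$ is a measure-preserving
isometry with $h^{-1}(E)=E$ up to a null set, so
\[
\mu\big(E\cap B(h(x),r)\big)=\mu\big(E\cap B(x,r)\big).
\]
By Step 1 we have $x\notin B(x_0,R)$, so $K$ of the balls $B(h(x),r)$ are
pairwise disjoint. Thus $K\mu(E\cap B(x,r))\leq\mu(E)\leq\delta^{-p^+}$ by
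\eqref{cheb}.

\smallskip
Steps 2 and 3 give $\mu(A)\leq N\delta^{-p^+}/K$. Since $N$ and $\delta$ do
not depend on $K$, the theorem is proved.
\end{proof}

\subsection{Group invariant Besov and Triebel-Lizorkin spaces}
Condition \eqref{range} survives a small loss of smoothness, and at this
price a vector gradient can be turned into a scalar one (cf.\ \cite{ADGK}).
We obtain the following result, which contains \cite[Theorem 3.12]{Dymek}.

\begin{corollary}\label{besov}
Under the hypotheses of Theorem \ref{main}, for every $w\in\mathcal P(X)$
and every $q\in\mathcal P_b(X)$ satisfying \eqref{range},
\[
M^{s(\cdot),H}_{p(\cdot),w(\cdot)}(X,d,\mu)\cpt L^{q(\cdot)}(X,\mu),\qquad
N^{s(\cdot),H}_{p(\cdot),w(\cdot)}(X,d,\mu)\cpt L^{q(\cdot)}(X,\mu).
\]
\end{corollary}

\begin{proof}
Choose $\theta\in(0,1)$ such that \eqref{range} holds with $\theta s$ in
place of $s$. By Theorem \ref{main}, it is enough to show that the open unit
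ball of either space is bounded in $M^{\theta s(\cdot),p(\cdot)}(X,d,\mu)$.

A function $u$ in this ball has $\rho_{p(\cdot)}(u)\leq1$ and a vector
$s(\cdot)$-gradient $\{g_k\}$ for which \eqref{normM} or \eqref{normN} is
less than $1$. In both cases $\rho_{p(\cdot)}(g_k)\leq1$ for all $k$. For
\eqref{normM} this holds because the $\ell^{w(x)}$ quasi-norm dominates
each term. For \eqref{normN} we have
$\rho_{p(\cdot)}(\lambda^{-1/w(\cdot)}g_k)\leq1$ for all $\lambda>1$, and we
let $\lambda$ decrease to $1$. Put $\eta:=(1-\theta)s^-$ and
\[
g:=\max\Big\{|u|,\ \sup_{k\geq0}2^{-k\eta}g_k\Big\},
\qquad\text{so that}\qquad
\rho_{p(\cdot)}(g)\leq1+\sum_{k=0}^\infty2^{-k\eta p^-}<\infty.
\]
Then $g$ is a scalar $\theta s(\cdot)$-gradient of $u$. Indeed, if
$d(x,y)\geq1$, we use $|u(x)-u(y)|\leq|u(x)|+|u(y)|$. If
$2^{-k-1}\leq d(x,y)<2^{-k}$ with $k\geq0$, we use
$d(x,y)^{s(z)}\leq2^{-k\eta}d(x,y)^{\theta s(z)}$ for $z\in\{x,y\}$.
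\end{proof}

\subsection{Rellich-Kondrachov type theorem}
On a bounded space no symmetry is needed, and we recover
\cite[Theorems 3.6 and 3.7]{Dymek}.

\begin{corollary}
Let $(X,d,\mu)$ be a bounded metric measure space, let $p,s,Q\in\Puc(X)$
and $w\in\mathcal P(X)$, and let $\mu$ be lower Ahlfors $Q(\cdot)$-regular.
Then $M^{s(\cdot),p(\cdot)}$, $M^{s(\cdot)}_{p(\cdot),w(\cdot)}$ and
$N^{s(\cdot)}_{p(\cdot),w(\cdot)}$ embed compactly into
$L^{q(\cdot)}(X,\mu)$ for every $q\in\mathcal P_b(X)$ with
$1/p-s/Q\ll1/q$.
\end{corollary}

\begin{proof}
Since $X$ is bounded, $\mu(X)<\infty$ and \eqref{orbits} holds for
$H=\{\mathrm{id}\}$. For small $\eta>0$, condition \eqref{range} holds with
$\beta:=\max\{p,q\}+\eta$ in place of $q$. By Theorem \ref{main} and
Corollary \ref{besov}, the three spaces embed compactly into
$L^{\beta(\cdot)}(X,\mu)$. This space embeds continuously into
$L^{q(\cdot)}(X,\mu)$, because
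\[
\rho_{q(\cdot)}(u)\leq\delta^{q^-}\mu(X)
+\delta^{-\beta^+}\rho_{\beta(\cdot)}(u)
\qquad\text{for every }\delta\in(0,1).\qedhere
\]
\end{proof}

\end{document}
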